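\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,bm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{hyp}[thm]{Hypotheses}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\T}{{\bf T}}
\newcommand{\A}{\bm{\mathcal A}}
\newcommand{\f}{{\bf f}}
\newcommand{\uu}{{\bf u}}
\newcommand{\vv}{{\bf v}}
\newcommand{\zz}{{\bf z}}
\newcommand{\Lp}{L^p_{\bm\mu}}
\newcommand{\Ap}{{\bf A}_p}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Analyticity and domains for Kolmogorov systems]{Analyticity and domain characterization for Kolmogorov systems in $L^p$-spaces related to invariant measures}
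\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Weakly coupled systems, unbounded coefficients, invariant measures, analytic semigroups, maximal regularity, Hardy inequality}
\subjclass[2020]{Primary 35K40; Secondary 47D07, 35B65, 35B40}

\begin{abstract}
We study weakly coupled systems of Kolmogorov operators whose coefficients grow like powers and whose diffusion and drift terms may change from one equation to another. No symmetry is assumed, and the invariant measures are not explicit. Under a Lyapunov condition and a scale invariant Lipschitz condition, we prove that the associated semigroup is analytic in the $L^p$-spaces related to its invariant measures, and we determine the domain of its generator, for every $p\in(1,\infty)$. We also determine when the convergence to equilibrium is exponential. The main tool is a Hardy inequality for the invariant measures. An example shows that analyticity and the description of the domain can be lost if the Lipschitz constant of the drift diverges, however slowly.
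\end{abstract}

\maketitle

\section{Introduction}

Elliptic operators with unbounded coefficients are usually studied in the $L^p$-spaces of an invariant measure. A Lyapunov function is enough to produce the measure, and the associated Markov semigroup then extends to these spaces (see \cite{BKRS,Lo}). This construction does not tell whether the semigroup is analytic, nor which functions form the domain of its generator.

We address these two questions for the operators
\begin{equation}\label{op}
(\A\uu)_i=\mathcal A_iu_i+(C\uu)_i,\qquad \mathcal A_i=\Tr(Q^iD^2)+b^i\cdot\nabla,\qquad i=1,\dots,m,
\end{equation}
acting on functions $\uu:\Rd\to\R^m$. The matrix $C(x)$ has nonnegative off-diagonal entries and zero row sums, and $m=1$ is allowed.

Systems of invariant measures $\bm\mu=(\mu_1,\dots,\mu_m)$ were introduced by Addona, Angiuli and Lorenzi \cite{AAL} for $\mathcal A_1=\dots=\mathcal A_m$. They extended the semigroup $\T(t)$ associated with $\A$ to $\Lp$. Under further assumptions they proved that it converges to equilibrium, without a rate, and that the domain of its generator $\Ap$ is contained in $W^{1,p}_{\bm\mu}$. They left the characterization of $D(\Ap)$ open, observing that it is known only in special cases even for one equation. The theory in spaces of continuous functions was later extended to different operators $\mathcal A_i$ in \cite{AL,AnL}.

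The special cases have a feature in common. The domain of the Ornstein--Uhlenbeck operator was found in \cite{Lu} for $p=2$ and in \cite{MPRS1} for all $p\in(1,\infty)$. Symmetric operators with a convex potential are treated in \cite{DL,LL} for $p=2$, and a class of nonsymmetric operators is treated in \cite{MPRS2}. In all these papers the density of the invariant measure is given, and the assumptions bear on it. For a nonsymmetric operator, however, the density is typically unknown. We are not aware of any previous description of the domain in that situation.

Here the assumptions involve only the coefficients. Put $\omega(x)=(1+|x|^2)^{1/2}$. We suppose that $Q^i$, $b^i$ and $C$ have size $\omega^\alpha$, $\omega^\beta$ and $\omega^\gamma$, that their first derivatives are smaller by a factor $\omega$, and that the drifts are confining. The exponent $\gamma$ is arbitrary. If $\gamma>2\beta-\alpha$, only an average of the drifts has to be confining. Our main result, Theorem \ref{main}, states that, for every $p\in(1,\infty)$, \emph{the semigroup $\T(t)$ is analytic in $\Lp$ and}
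\begin{equation}\label{dom}
D(\Ap)=\big\{\uu\in \Lp\cap W^{2,p}_{\rm loc}:\ \omega^\alpha D^2\uu\in\Lp,\ C\uu\in\Lp\big\}.
\end{equation}
For instance, let $b$ be any globally Lipschitz vector field with $b(x)\cdot x\le-c|x|^2$ for large $|x|$ and some $c>0$. Then $\Delta+b\cdot\nabla$ generates an analytic semigroup in $L^p_\mu$, with domain $W^{2,p}_\mu$, just as the Ornstein--Uhlenbeck operator does. Theorem \ref{counter} shows that both conclusions can fail if $|\nabla b|$ is allowed any prescribed unbounded growth. We also prove that $\T(t)$ converges exponentially in $\Lp$ if and only if $2\beta\ge\alpha$ (Theorem \ref{asy}).

These results rest on the Hardy inequality
\begin{equation}\label{H-intro}
\int\omega^{\beta-\alpha}|u|\,d\mu_i\le K\int|\nabla u|\,d\mu_i+K\int_{B_{R_*}}|u|\,d\mu_i
\end{equation}
and on its weighted $L^p$ versions (Theorem \ref{hardy}). It says that the unknown densities are nowhere flat at infinity. The known global estimates for the densities \cite{BKRS,MPR} do not give this information. For symmetric operators, the $L^2$ version follows from a Lyapunov function by an integration by parts \cite{BBCG}. Without symmetry that argument breaks down, and a Lyapunov function does not even imply a spectral gap in $L^2$ for general Markov chains \cite{KM}. The closest results for non-explicit measures are the Poincar\'e and logarithmic Sobolev inequalities in \cite{HKMR,Mo,MW}. They concern a single equation, whose drift contracts distances at infinity or is a perturbation of an explicit model.

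To prove \eqref{H-intro} for a function living at distance $R$ from the origin, we solve a resolvent equation with this function as datum and test it against a high power of the Lyapunov function. The remainder involves the gradient of the solution. Gradient estimates of the type used in \cite[Section 3.1]{AAL} hold in $L^q$ for $q>1$, with constants that blow up as $q\to1$. The point is to take $q-1$ of order $1/|\log\mu_i(\{|x|>R\})|$. Then the $L^q$- and $L^1$-norms are comparable for our purposes, and the blow-up can be offset by a potential which is bounded where $|x|\ge R$. The passage from \eqref{H-intro} to \eqref{dom} uses weighted dissipativity and localization, in the spirit of \cite{MPRS2}.

The paper is organized as follows. Section \ref{s2} contains the hypotheses and the basic properties of $\bm\mu$. The Hardy inequality is proved in Section \ref{s3}, and the main theorem in Section \ref{s4}. Section \ref{s5} deals with the long time behaviour and Section \ref{s6} with the counterexample. A Harnack inequality is proved in the appendix.

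\subsection*{Notation}
Bold letters denote functions with $m$ components, and ${\bf 1}=(1,\dots,1)$. For $v\in\mathbb C^m$ we set $\osc v=\max_{i,j}|v_i-v_j|$. Integrals are over $\Rd$ unless otherwise stated. The space $\Lp$ consists of the functions $\f:\Rd\to\mathbb C^m$ with $\|\f\|_p^p=\sum_i\int|f_i|^pd\mu_i<\infty$. Norms of derivatives are defined componentwise in the same way, and $W^{k,p}_{\bm\mu}$ is the corresponding Sobolev space. We write $B(x,r)$ for balls and $B_r=B(0,r)$. The letter $K$ denotes constants, which may change from line to line and depend only on $\A$ and on the fixed exponents. A function is \emph{tempered} if, for every $r<\infty$, its norm in $W^{2,r}(B(x,1))$ is finite and grows at most polynomially in $x$.

\section{Hypotheses and preliminary results}\label{s2}

We fix $\alpha\ge0$ and $\beta>\alpha-1$, and we set
\[
\kappa=\beta+1-\alpha>0,\qquad \ell=\omega^{\alpha-\beta}=\omega^{1-\kappa},\qquad V=\omega^{2\beta-\alpha}.
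\]
Thus $\ell$ is the length at which diffusion and drift balance, and $V=\omega^\alpha\ell^{-2}=\omega^\beta\ell^{-1}$. The following assumptions are in force in Sections \ref{s2}--\ref{s5} and in the appendix.

\begin{hyp}\label{H}
There is $M\ge1$ such that the following conditions hold.
\begin{enumerate}[\rm(i)]
\item The symmetric matrices $Q^i$ and the fields $b^i$ are locally Lipschitz, and
\begin{gather*}
M^{-1}\omega^\alpha I\le Q^i\le M\omega^\alpha I,\qquad|\nabla Q^i|\le M\omega^{\alpha-1},\\
|b^i|\le M\omega^\beta,\qquad|\nabla b^i|\le M\omega^{\beta-1}.
\end{gather*}
\item The matrix $C=(c_{ij})$ is locally H\"older continuous, with nonnegative off-diagonal entries and zero row sums. For every nonempty proper subset $I$ of $\{1,\dots,m\}$ there are $i\in I$ and $j\notin I$ with $c_{ij}\not\equiv0$.
\item One of the following holds.
\begin{enumerate}[\rm(a)]
\item There is $\gamma\in\R$ such that each $c_{ij}$ with $i\ne j$ either vanishes identically, or is locally Lipschitz with $M^{-1}\omega^\gamma\le c_{ij}\le M\omega^\gamma$ and $|\nabla c_{ij}|\le M\omega^{\gamma-1}$. We then denote by $\pi(x)$ the probability vector with $\pi(x)^TC(x)=0$.
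\item $\mathcal A_1=\dots=\mathcal A_m$, $|C|\le MV$, and $\pi^TC\equiv0$ for a constant probability vector $\pi$ with positive entries.
\end{enumerate}
\item There is $\psi\in C^2(\Rd)$ with $M^{-1}\omega\le\psi\le M\omega$, $|\nabla\psi|\le M$ and $|D^2\psi|\le M\omega^{-1}$, such that
\[
b^i\cdot\nabla\psi\le-M^{-1}\omega^\beta\qquad\text{for }|x|\ge M,\quad i=1,\dots,m.
\]
If {\rm(a)} holds with $\gamma>2\beta-\alpha$, this inequality is required only for the averaged drift $\bar b=\sum_i\pi_ib^i$.
\end{enumerate}
\end{hyp}

We call the coupling \emph{fast} if (a) holds with $\gamma\ge2\beta-\alpha$, and \emph{slow} otherwise. For $m=1$ we have $C=0$, and we regard this as case (a) with slow coupling.

\begin{rmk}\label{r-AAL}
In \cite{AAL} the row sums need not vanish, but $C\xi=C^T\xi=0$ for a constant unit vector $\xi$ with positive entries. The substitution $u_i=\xi_iv_i$ brings that operator to the form \eqref{op}, with $\pi_i=\xi_i^2$. Hence (b) is the setting of \cite{AAL}, with the bound $|C|\le MV$ added.
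\end{rmk}

We shall use partitions of unity adapted to $r=\delta\ell$ or $r=\delta\omega$, with $\delta$ small. Since $r$ varies slowly, there are balls $B(x_n,r(x_n))$ with overlap bounded independently of $\delta$, and smooth functions $\zeta_n\ge0$ supported in them, with $\sum_n\zeta_n=1$ and $|D^h\zeta_n|\le Kr^{-h}$ for $h\le2$.

\begin{lemm}\label{matrix}
Assume {\rm(a)} and put $(v,w)_\pi=\sum_i\pi_iv_i\bar w_i$. Then $\pi_i\ge K^{-1}$, $|\nabla\pi_i|\le K\omega^{-1}$ and, for $v\in\mathbb C^m$,
\[
K^{-1}\omega^\gamma\osc v\le|Cv|\le K\omega^\gamma\osc v,\qquad |(Cv,v)_\pi|\le-K\re(Cv,v)_\pi .
\]
\end{lemm}

\begin{proof}
The matrices $\omega^{-\gamma}C$ have gradient $O(\omega^{-1})$. They lie in a compact set of irreducible matrices, on which $\pi$ is a smooth positive function of the entries. This gives the bounds on $\pi$. The upper bound for $|Cv|$ is clear. The other claims follow from
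\[
-\re(Cv,v)_\pi=\frac12\sum_{i\ne j}\pi_ic_{ij}|v_i-v_j|^2\ge K^{-1}\omega^\gamma(\osc v)^2
\]
and $|(Cv,v)_\pi|=|(Cv,v-v_1{\bf 1})_\pi|\le K|Cv|\osc v$.
\end{proof}

\begin{lemm}\label{lyap}
There is $\bm\psi\in C^2(\Rd;\R^m)$ with $\omega\le\psi_i\le K\omega$, $|\nabla\psi_i|\le K$, $|D^2\psi_i|\le K\omega^{-1}$ and
\[
(\A\bm\psi)_i\le-K^{-1}\omega^\beta+K\omega^{\beta-\kappa}.
\]
Either all the $\psi_i$ coincide, or {\rm(a)} holds with $\gamma>2\beta-\alpha$ and $\osc\bm\psi\le K\omega^{\beta-\gamma}$.
\end{lemm}

\begin{proof}
If Hypothesis \ref{H}(iv) holds for every $b^i$, take $\psi_i=M\psi$. Otherwise (a) holds and $\beta-\gamma<1-\kappa$. Let ${\bf a}$ solve $(C{\bf a})_i=(\bar b-b^i)\cdot\nabla\psi$ and $\pi\cdot{\bf a}=0$. As in Lemma \ref{matrix}, $|{\bf a}|+\omega|\nabla{\bf a}|\le K\omega^{\beta-\gamma}$. Put $\tilde{\bf a}=\sum_n\zeta_n{\bf a}(x_n)$, using the partition adapted to $\delta\omega$. Then $|C(\tilde{\bf a}-{\bf a})|\le K\delta\omega^\beta$ and $D^h\tilde{\bf a}=O(\omega^{\beta-\gamma-h})$ for $h\le2$. Therefore
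\[
(\A(\psi{\bf 1}+\tilde{\bf a}))_i\le\bar b\cdot\nabla\psi+K\delta\omega^\beta+o(\omega^\beta)\qquad\text{as }|x|\to\infty.
\]
Fix $\delta$ small, cut $\tilde{\bf a}$ off in a large ball and take $\bm\psi=2M(\psi{\bf 1}+\tilde{\bf a})$.
\end{proof}

In both cases $\osc\bm\psi\le K\ell$ and $c_{ij}|\psi_i-\psi_j|^2\le K\omega^\alpha$. By Taylor's formula, for every $G\in C^2((0,\infty))$,
\begin{equation}\label{chain}
\big(\A(G(\psi_1),\dots,G(\psi_m))\big)_i\le G'(\psi_i)(\A\bm\psi)_i+K\omega^\alpha\max_{[\min_j\psi_j,\,\max_j\psi_j]}|G''|.
\end{equation}
In particular, for small $\delta>0$ the functions $\Phi_i=\exp(\delta\psi_i^\kappa)$ satisfy $(\A\bm\Phi)_i\le K-K^{-1}V\Phi_i$.

Consequently (see \cite[Section 2]{AL} and \cite{AnL}), the bounded classical solutions of $D_t\uu=\A\uu$ define a Markov semigroup $\T(t)$ on $C_b(\Rd;\R^m)=C_b(\Rd\times\{1,\dots,m\})$. Since $V\Phi_i$ blows up at infinity, the Krylov--Bogoliubov argument yields measures $\mu_i\ge0$, of total mass $\sum_i\mu_i(\Rd)=1$, such that
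\begin{equation}\label{moment}
\sum_i\int(\T(t)\f)_i\,d\mu_i=\sum_i\int f_i\,d\mu_i=:\mathcal M_\f,\qquad\sum_i\int e^{\delta_0\omega^\kappa}d\mu_i<\infty,
\end{equation}
for all $t>0$, all $\f\in C_b(\Rd;\R^m)$ and some $\delta_0>0$. The semigroup extends to a strongly continuous semigroup of positive contractions on $\Lp$ for $1\le p<\infty$. Its generator $\Ap$ coincides with $\A$ on $C^\infty_c$.

The next proposition is proved in Appendix \ref{app}.

\begin{prop}\label{harnack}
The system $\bm\mu$ is unique, and each $\mu_i$ has a continuous positive density $\rho_i$. In case {\rm(b)}, $\mu_i=\pi_i\mu$, where $\mu$ is the invariant measure of $\mathcal A_1$. Moreover:
\begin{enumerate}[\rm(i)]
\item $K^{-1}\rho_i(x)\le\rho_i(y)\le K\rho_i(x)$ whenever $|y-x|\le\ell(x)/2$;
\item $\rho_i\ge e^{-K\omega^\kappa}$;
\item for $i\neq j$, $c_{ij}\rho_i\le KV\rho_j$ if the coupling is slow, and $\rho_i\le K\rho_j$ if it is fast.
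\end{enumerate}
\end{prop}

For $q>1$ and $s,t\in\R^N$ we set $\mathcal B_q(s,t)=|t|^q-|s|^q-q|s|^{q-2}s\cdot(t-s)\ge0$.

\begin{lemm}\label{ibp}
\begin{enumerate}[\rm(i)]
\item If $\uu$ is tempered, then $\sum_i\int(\A\uu)_i\,d\mu_i=0$.
\item If $z_1,\dots,z_m:\Rd\to\R^N$ are tempered and $q>1$, then
\begin{align*}
-\sum_i\int|z_i|^{q-2}z_i\cdot(\A\zz)_i\,d\mu_i\ge{}&\frac{\min\{1,q-1\}}{M}\sum_i\int_{\{z_i\ne0\}}\omega^\alpha|z_i|^{q-2}|\nabla z_i|^2d\mu_i\\
&+\frac1q\sum_{i\ne j}\int c_{ij}\mathcal B_q(z_i,z_j)\,d\mu_i .
\end{align*}
\item Let $P\ge1$ be smooth, with $P$ and $\nabla P$ bounded, and let $\f\in C^\infty_c$ with $0\le f_i\le1$. Then $P\uu-\A\uu=\f$ has a tempered solution with $0\le u_i\le1$. In case {\rm(a)}, $\nabla\uu$ is tempered too.
\end{enumerate}
\end{lemm}

\begin{proof}
(i) For $\uu\in C^\infty_c$ this follows from invariance. By \eqref{moment} and Proposition \ref{harnack}(i), the $\rho_i$ decay faster than any power. So we can pass to tempered functions by cut-off and mollification.

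(ii) Apply (i) to $(G(z_1),\dots,G(z_m))$, where $G(s)=(|s|^2+\delta)^{q/2}$. Since $D^2G(s)\ge q\min\{1,q-1\}(|s|^2+\delta)^{q/2-1}I$, the claim follows from Fatou's lemma as $\delta\to0$.

(iii) By the maximum principle for cooperative systems, the solutions of the Dirichlet problems in $B_n$ increase with $n$ and take values in $[0,1]$. Their limit solves the equation. Interior $L^r$-estimates on balls $B(x,\omega(x)^{-N})$, with $N$ large, show that it is tempered. In case (a) the coefficients are locally Lipschitz, and the same estimates apply to the differentiated equation.
\end{proof}

\section{A Hardy inequality for the invariant measures}\label{s3}

\begin{thm}\label{hardy}
For every $p\in[1,\infty)$ and $s\in\R$ there are $K,R_*>0$ such that
\begin{equation}\label{hardy-eq}
\int\big(\omega^s\ell^{-1}|u|\big)^pd\mu_i\le K\int\big(\omega^s|\nabla u|\big)^pd\mu_i+K\int_{B_{R_*}}|u|^pd\mu_i
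\end{equation}
for all $u\in W^{1,p}_{\rm loc}(\Rd)$ and $i=1,\dots,m$.
\end{thm}

The essential case is that of a dyadic annulus.

\begin{prop}\label{annulus}
There are $K,R_0>0$ such that, if $R\ge R_0$ and $f$ is a Lipschitz function supported in $\{2R\le|x|\le8R\}$, then
\begin{equation}\label{ann}
\int|f|\,d\mu_i\le KR^{1-\kappa}\int|\nabla f|\,d\mu_i,\qquad i=1,\dots,m.
\end{equation}
\end{prop}

\begin{proof}
We split the proof into five steps. Throughout, $R$ is large, and $o(1)$ denotes quantities which vanish as $R\to\infty$, uniformly in $f$.

\emph{Step 1: reductions.} Case (b) follows from the case $m=1$, so we assume (a). We replace $\A$ by $\omega^{1-\beta}\A$ and $\bm\mu$ by a multiple of $\omega^{\beta-1}\bm\mu$. This does not affect \eqref{ann}, $\kappa$, $\ell$, $\beta-\gamma$ or the type of the coupling. Lemmas \ref{matrix}, \ref{lyap} and \ref{ibp}, formula \eqref{chain}, the moment bound in \eqref{moment} and Proposition \ref{harnack}(i)--(iii) remain true, and nothing else will be used. Hence we may suppose that
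\[
\beta=1,\qquad\alpha=2-\kappa,\qquad V=\omega^\kappa,
\]
where $\alpha$ may now be negative.

We may also suppose that $f\ge0$ and $f\not\equiv0$. Let $\tilde f$ be the convolution of $f$ with a standard mollifier of radius $r=R^{1-\kappa}$. By Proposition \ref{harnack}(i),
\[
\int|f-\tilde f|\,d\mu_i+r\int|\nabla\tilde f|\,d\mu_i\le Kr\int|\nabla f|\,d\mu_i .
\]
Since $f\ge0$, we also have $\|\nabla\tilde f\|_\infty\le Kr^{-d-1}\sup_x\int_{B(x,r)}f\,dy\le Kr^{-1}\|\tilde f\|_\infty$. It is therefore enough to prove \eqref{ann} for smooth $f\ge0$, supported in $\{R\le|x|\le9R\}$, with $\max f=1$ and $|\nabla f|\le KR^{\kappa-1}$. We fix such a function and an index $i_0$, and we put
\[
\eps=R^{-\kappa},\quad q=1+\eps,\quad t=\frac\omega R,\quad F=\int f\,d\mu_{i_0},\quad G=\int\omega|\nabla f|\,d\mu_{i_0}.
\]
We have to show that $F\le K\eps G$.

By Proposition \ref{harnack}(ii), $F\ge e^{-KR^\kappa}$. It follows that, for every $k>0$, there is $K(k)$ such that
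\begin{equation}\label{star}
\int(1+t^k)Y\,d\mu_j\le K(k)\int Y^qd\mu_j+e^{-R^\kappa}F
\end{equation}
for all $j$ and all measurable $Y\ge0$. Indeed, the conjugate exponent $q'=1+R^\kappa$ is at most $2R^\kappa$, and $1+t^k\le H_0e^{\delta_0t^\kappa/2}$ for a constant $H_0$. Young's inequality gives, for $H\ge1$,
\[
(1+t^k)Y\le H^2Y^q+(H_0/H)^{q'}e^{\delta_0\omega^\kappa}.
\]
It remains to integrate, using \eqref{moment}, and to choose $H$ large and independent of $R$.

\emph{Step 2: an auxiliary equation.} Let $\lambda\ge1$ be a constant, to be fixed in Step 3, and set
\[
P=\lambda(1+t^{-\kappa})=\lambda(1+\eps^{-1}\omega^{-\kappa}).
\]
Note that $\omega|\nabla P|\le\kappa P$. Let $f_{i_0}=f$ and $f_i=0$ for $i\ne i_0$. Let $\uu$ be the solution of $P\uu-\A\uu=\f$ given by Lemma \ref{ibp}(iii). Parts (i) and (ii) of that lemma and the bounds $0\le u_i\le1$ give
\begin{equation}\label{u-est}
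\sum_i\int Pu_i\,d\mu_i=F,\qquad\sum_i\int Pu_i^q\,d\mu_i+\frac1q\sum_{i\ne j}\int c_{ij}\mathcal B_q(u_i,u_j)\,d\mu_i\le F .
\end{equation}

\emph{Step 3: the gradient estimate.} Put $z_i=\omega\nabla u_i$. We prove that
\begin{equation}\label{grad}
Z:=\sum_i\int|z_i|^qd\mu_i\le K(G+F+J),
\end{equation}
where $J=0$ if the coupling is fast and $J=\sum_{i\ne j}\int c_{ij}^q|u_j-u_i|^qd\mu_i$ if it is slow.

Differentiating the equation and multiplying by $\omega$, we obtain $P\zz-\A\zz={\bf g}$, with
\[
|g_i|\le\omega|\nabla f_i|+\kappa Pu_i+K\Big(\omega^{2-\kappa}|D^2u_i|+|z_i|+\sum_{j\ne i}c_{ij}|u_j-u_i|\Big).
\]
Set $E_i=\omega^{1-\kappa}|\nabla z_i|+|z_i|$, so that $\omega^{2-\kappa}|D^2u_i|\le E_i$. If the coupling is slow, then
\[
|g_i|\le KE_i+h_i,\qquad h_i=\omega|\nabla f_i|+\kappa Pu_i+K\sum_{j\ne i}c_{ij}|u_j-u_i|.
\]
If it is fast, Lemma \ref{matrix} and the equation yield
\[
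\sum_{j\ne i}c_{ij}|u_j-u_i|\le K|C\uu|\le K\sum_j(E_j+Pu_j+f_j).
\]
In that case
\[
|g_i|\le K\sum_jE_j+h_i,\qquad h_i=\omega|\nabla f_i|+K\sum_j(Pu_j+f_j).
\]
None of these constants depends on $\lambda$. By Lemma \ref{ibp}(ii),
\begin{equation}\label{energy}
\sum_i\int P|z_i|^qd\mu_i+\frac\eps M\sum_i\int_{\{z_i\ne0\}}\omega^{2-\kappa}|z_i|^{\eps-1}|\nabla z_i|^2d\mu_i\le\sum_i\int|g_i||z_i|^\eps d\mu_i.
\end{equation}
Recall that $\nabla z_j=0$ a.e.\ in $\{z_j=0\}$. For every $\sigma>0$, Young's inequality gives
\[
E_j|z_i|^\eps\le\sigma\eps\,\omega^{2-\kappa}|z_j|^{\eps-1}|\nabla z_j|^2+\Big(1+\frac{\omega^{-\kappa}}{4\sigma\eps}\Big)\big(|z_i|^q+|z_j|^q\big),
\]
because $|z_j|^{1-\eps}|z_i|^{2\eps}$ and $|z_j||z_i|^\eps$ are both at most $|z_i|^q+|z_j|^q$. Terms with $j\ne i$ occur only for fast coupling, and then $\mu_i$ and $\mu_j$ are comparable. Choosing $\sigma$ small in \eqref{energy}, we get
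\[
\sum_i\int P|z_i|^qd\mu_i\le\frac{K_1}\lambda\sum_i\int P|z_i|^qd\mu_i+\sum_i\int h_i|z_i|^\eps d\mu_i,
\]
with $K_1\ge1$ independent of $\lambda$ and $R$. We fix $\lambda=2K_1$. Since $h_i|z_i|^\eps\le\frac14P|z_i|^q+4^\eps P^{-\eps}h_i^q$, it follows that
\[
Z\le K\sum_i\int P^{-\eps}h_i^q\,d\mu_i .
\]
Now $P^{-\eps}(Pu_j)^q=Pu_j^q$ and $f^q\le f$. Moreover $(\omega|\nabla f|)^q\le K\omega|\nabla f|$, because $\omega|\nabla f|\le K/\eps$ and $\eps^{-\eps}\le2$. Thus \eqref{grad} follows from \eqref{u-est} and, for fast coupling, from the comparability of the $\mu_i$.

\emph{Step 4: we show that $\eps J=o(1)F$.} Here the coupling is slow, so $\gamma<\kappa$. By \eqref{moment} and the lower bound for $F$, there is a constant $\Lambda$ such that the set $\{t>\Lambda\}$ contributes at most $F$ to $J$. In $\{t\le\Lambda\}$ we have $c_{ij}=o(1)/\eps$, hence $c_{ij}^q\le2c_{ij}$.

Fix $N\ge3$. Where $u_j\le Nu_i$, we have $|u_j-u_i|^q\le N^2u_i^q$. Where $u_j>Nu_i$, we have
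\[
|u_j-u_i|^q\le u_j^q\le\frac{\mathcal B_q(u_i,u_j)}{\mathcal B_q(1/N,1)},
\]
because $\mathcal B_q$ is $q$-homogeneous and $\mathcal B_q(s,1)=1+\eps s^q-qs^\eps$ is decreasing in $[0,1]$. As $\eps\to0$, the quotient $\mathcal B_q(1/N,1)/\eps$ tends to $\log N-1+1/N$. Hence \eqref{u-est} gives
\[
\eps J\le\Big(\eps+o(1)N^2+\frac K{\log N-1}\Big)F
\]
for $R$ large, depending on $N$. Since $N$ is arbitrary, the claim follows.

\emph{Step 5: conclusion.} Let $t_i=\psi_i/R$ and $\varphi_i=t_i^k$, where $k\ge\max\{\kappa,\gamma\}$ will be fixed shortly. Applying Lemma \ref{ibp}(i) to the function with components $\varphi_iu_i$, we find
\begin{equation}\label{virial}
\int\varphi_{i_0}f\,d\mu_{i_0}=\sum_i\int u_i\big(P\varphi_i+(\A\bm\varphi)_i\big)d\mu_i+2\sum_i\int Q^i\nabla\varphi_i\cdot\nabla u_i\,d\mu_i+S,
\end{equation}
where $S=\sum_{i\ne j}\int c_{ij}(\varphi_j-\varphi_i)(u_j-u_i)\,d\mu_i$. The left-hand side is at least $F$.

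By \eqref{chain} and Lemma \ref{lyap}, $(\A\bm\varphi)_i\le(-k/K_2+K(k)\omega^{-\kappa})\varphi_i$. As soon as $R^\kappa\ge K(k)$, this gives
\[
P\varphi_i+(\A\bm\varphi)_i\le t_i^{k-\kappa}\big(K_3-(k/K_2-\lambda)t_i^\kappa\big),
\]
with $K_2,K_3$ independent of $k$ and $R$. We fix $k$ so large that $k/K_2-\lambda\ge2^\kappa K_3$ and $2^{\kappa-k}K_3\le1/2$. The last expression is then nonpositive for $t_i\ge1/2$, and at most $1/2$ for $t_i\le1/2$. By \eqref{u-est}, the first sum in \eqref{virial} is at most $F/2$.

Next, $|Q^i\nabla\varphi_i\cdot\nabla u_i|\le K\eps t^{k-\kappa}|z_i|$. By \eqref{star}, \eqref{grad} and Step 4, the second sum in \eqref{virial} is at most
\[
K\eps(Z+F)\le K\eps G+o(1)F.
\]

Finally, $S=0$ if the $\psi_i$ coincide. Otherwise $\gamma>\kappa$ and $c_{ij}|\varphi_j-\varphi_i|\le Kt^k$. Let $\eta=R^{(\kappa-\gamma)/2}$ and fix $i\ne j$ with $c_{ij}\not\equiv0$. In the set $\Omega=\{|u_j-u_i|>\eta u_i\}$, Taylor's formula gives
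\[
\mathcal B_q(u_i,u_j)\ge\frac\eps2(u_i+u_j)^{q-2}|u_j-u_i|^2\ge\frac{\eps\eta}6|u_j-u_i|^q.
\]
So the function $Y=t^{\gamma/q}|u_j-u_i|\chi_\Omega$ satisfies $Y^q\le K\eta\,c_{ij}\mathcal B_q(u_i,u_j)$. Moreover,
\[
t^k|u_j-u_i|\le(1+t^k)(\eta u_i+Y).
\]
Using \eqref{star} for $u_i$ and for $Y$, and then \eqref{u-est}, we obtain $|S|=o(1)F$.

Thus \eqref{virial} yields $F\le F/2+K\eps G+o(1)F$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hardy}]
Let $v$ be Lipschitz with compact support, and let $\sigma\in\R$. We decompose $v$ by a dyadic partition of unity, apply \eqref{ann} to the pieces with $R\geq R_0$, multiply by $R^{\sigma+\kappa-1}$ and sum. This gives
\[
\int\omega^{\sigma+\kappa-1}|v|\,d\mu_i\le K\int\omega^\sigma|\nabla v|\,d\mu_i+K\int\omega^{\sigma-1}|v|\,d\mu_i .
\]
Here we have included in the last term the contribution of a bounded region. Since $\kappa>0$, the part of that term outside a large ball $B_{R_*}$ is absorbed by the left-hand side.

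Taking $v=|u|^p$ and $\sigma=sp+(p-1)(\kappa-1)$, and using Young's inequality, we obtain \eqref{hardy-eq} for $u\in C^\infty_c$, hence for compactly supported $u\in W^{1,p}$. In general, we apply it to $\min\{|u|,N\}\vartheta(x/n)$, where $\vartheta$ is a cut-off function. We let $n\to\infty$, using \eqref{moment}, and then $N\to\infty$.
\end{proof}

For one equation, the Hardy inequality has a pointwise form. In particular, the invariant density has no critical points outside a compact set.

\begin{coro}\label{point}
Let $m=1$ and suppose in addition that $Q\in C^2$, with $|D^2Q|\le M\omega^{\alpha-2}$. Then $b\cdot\nabla\rho\ge K^{-1}V\rho$ outside a ball.
\end{coro}

\begin{proof}
Otherwise there are points $x_n\to\infty$ at which $\limsup_n(b\cdot\nabla\rho)/(V\rho)\le0$. By Proposition \ref{harnack}(i), the functions $\sigma_n(y)=\rho(x_n+\ell(x_n)y)/\rho(x_n)$ are locally bounded. By interior estimates, a subsequence converges in $C^1_{\rm loc}$ to a positive solution $\sigma$ of a constant coefficient equation $\Tr(Q_0D^2\sigma)=b_0\cdot\nabla\sigma$ in $\Rd$. Moreover, $\sigma(0)=1$ and $b_0\cdot\nabla\sigma(0)\le0$.

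Every positive solution has the form $\sigma(y)=\int e^{\xi\cdot y}d\nu(\xi)$, for a positive measure $\nu$ on $\{\xi:Q_0\xi\cdot\xi=b_0\cdot\xi\}$. This is the representation of the positive solutions of $\Delta v=v$ (see \cite{CL}), after a change of variables and of unknown. Hence $\int Q_0\xi\cdot\xi\,d\nu=b_0\cdot\nabla\sigma(0)\le0$, so that $\sigma\equiv1$. Passing to the limit in \eqref{ann}, we get $\int|f|\,dy\le K\int|\nabla f|\,dy$ for all $f\in C_c^\infty(\Rd)$, which is false.
\end{proof}

\section{The semigroup in $L^p$-spaces}\label{s4}

\begin{thm}\label{main}
Let $p\in(1,\infty)$. Then $\T(t)$ is analytic in $\Lp$, the domain of $\Ap$ is given by \eqref{dom}, and $C^\infty_c(\Rd;\mathbb C^m)$ is a core. Moreover,
\begin{equation}\label{res}
|\lambda|\|\uu\|_p+\|\omega^\alpha D^2\uu\|_p+\|\omega^\beta\nabla\uu\|_p+\|V\uu\|_p+\|C\uu\|_p\le K\big(\|\lambda\uu-\Ap\uu\|_p+\|\uu\|_p\big)
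\end{equation}
for all $\uu\in D(\Ap)$ and $\re\lambda\ge0$. If $|C|\le KV$, the condition on $C\uu$ in \eqref{dom} is redundant.
\end{thm}

\begin{proof}
Denote by $\mathcal W$ the right-hand side of \eqref{dom}, with its natural norm.

\emph{Step 1: the space $\mathcal W$.} We apply Theorem \ref{hardy} to $\nabla u_i$ with $s=\alpha$, and to $u_i$ with $s=\beta$. Together with the interpolation inequality in a ball, this gives
\[
\|\omega^\beta\nabla\uu\|_p+\|V\uu\|_p\le K\big(\|\omega^\alpha D^2\uu\|_p+\|\uu\|_p\big).
\]
Hence $\A:\mathcal W\to\Lp$ is bounded. Since $\omega^{\alpha-1}\le\omega^\beta$ and $\omega^{\alpha-2}\le V$, cut-off and mollification show that $C_c^\infty$ is dense in $\mathcal W$. If $|C|\le KV$, then $(c_{ij})^p\rho_i\le KV^p\rho_j$ for $i\neq j$ by Proposition \ref{harnack}(iii), so that
\begin{equation}\label{CV}
\|C\uu\|_p\le K\|V\uu\|_p .
\end{equation}
This proves the last assertion of the theorem.

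In the next two steps $\uu\in C^\infty_c$, $\re\lambda\ge0$ and $\f=\lambda\uu-\A\uu$.

\emph{Step 2.} We prove that
\begin{equation}\label{Vu}
\|V\uu\|_p\le K\big(\|\f\|_p+\|\omega^{\beta-\kappa}\nabla\uu\|_p+\|\omega^{-\kappa}V\uu\|_p\big).
\end{equation}
Let $w=V^{1-1/p}$ and $\vv=w\uu$. We regard each $v_i$ as an $\R^2$-valued function. By Lemma \ref{ibp}(ii) and the condition $\re\lambda\ge0$,
\[
\sum_i\int\omega^\alpha\big|\nabla|v_i|^{p/2}\big|^2d\mu_i\le K\sum_i\int|v_i|^{p-1}|(\lambda\vv-\A\vv)_i|\,d\mu_i .
\]
Since $w$ is a power of $\omega$,
\[
|(\lambda\vv-\A\vv)_i|\le w\big(|f_i|+K\omega^{\beta-\kappa}|\nabla u_i|+K\omega^{-\kappa}V|u_i|\big).
\]
We now apply Theorem \ref{hardy} to $|v_i|^{p/2}$, with exponent $2$ and $s=\alpha/2$. Observing that $V|v_i|^p=(V|u_i|)^p$ and $w|v_i|^{p-1}=(V|u_i|)^{p-1}$, we deduce \eqref{Vu} from H\"older's inequality. The integral over $B_{R_*}$ is included in the last term of \eqref{Vu}.

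\emph{Step 3.} We prove that
\begin{equation}\label{loc}
|\lambda|\|\uu\|_p+\|\omega^\alpha D^2\uu\|_p+\|\omega^\beta\nabla\uu\|_p+\|C\uu\|_p\le K\big(\|\f\|_p+\|V\uu\|_p\big).
\end{equation}
Put $C'=C$ if the coupling is fast and $C'=0$ if it is slow. Let $\A^0=\operatorname{diag}(\Tr(Q^iD^2))+C'$.

Fix $x_0\in\Rd$ and set $D(\xi)=\operatorname{diag}(Q^i(x_0)\xi\cdot\xi)$. By Lemma \ref{matrix}, the numerical range of $D(\xi)-C'(x_0)$ with respect to $(\cdot,\cdot)_{\pi(x_0)}$ lies in a fixed sector of half-angle less than $\pi/2$. Its real part is at least $M^{-1}\omega(x_0)^\alpha|\xi|^2$. Therefore
\[
\big|(\lambda+D(\xi)-C'(x_0))^{-1}\big|\le K\big(|\lambda|+\omega(x_0)^\alpha|\xi|^2\big)^{-1},\qquad\xi\ne0,
\]
and each derivative in $\xi$ costs a factor $K|\xi|^{-1}$. Mikhlin's theorem then bounds the $L^p(\Rd)$-norms of $\lambda\vv$ and $\omega(x_0)^\alpha D^2\vv$ by that of $\lambda\vv-\A^0(x_0)\vv$, for $\vv\in C_c^\infty$. Here $\A^0(x_0)$ is the operator with frozen coefficients. The equation gives the same bound for $C'(x_0)\vv$. For slow coupling, these bounds hold for each component separately.

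In the ball $B(x_0,\delta\ell(x_0))$ we have $|Q^i-Q^i(x_0)|\le K\delta\omega(x_0)^\alpha$ and, by Lemma \ref{matrix}, $|(C'-C'(x_0))v|\le K\delta|C'(x_0)v|$ for all $v\in\mathbb C^m$. We fix $\delta$ small and use Proposition \ref{harnack}(i), (iii) to pass from the Lebesgue measure to $\bm\mu$. We obtain, for $\vv$ supported in this ball and with $K$ independent of $x_0$,
\[
|\lambda|\|\vv\|_p+\|\omega^\alpha D^2\vv\|_p+\|C'\vv\|_p\le K\|\lambda\vv-\A^0\vv\|_p .
\]
We apply this to $\zeta_n\uu$, where $(\zeta_n)$ is adapted to $\delta\ell$, and we sum the $p$-th powers. The commutators and the drift terms are bounded by $K(\omega^\beta|\nabla u_i|+V|u_i|)$. For slow coupling, $C\uu$ is controlled by \eqref{CV}. Hence
\[
|\lambda|\|\uu\|_p+\|\omega^\alpha D^2\uu\|_p+\|C\uu\|_p\le K\big(\|\f\|_p+\|\omega^\beta\nabla\uu\|_p+\|V\uu\|_p\big).
\]
The interpolation inequality in the same balls gives, for every $\eta>0$,
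\[
\|\omega^\beta\nabla\uu\|_p\le\eta\|\omega^\alpha D^2\uu\|_p+K(\eta)\|V\uu\|_p,
\]
and \eqref{loc} follows.

\emph{Step 4: conclusion.} We combine \eqref{Vu} and \eqref{loc}. Outside a large ball, the last two terms of \eqref{Vu} are absorbed, thanks to the factor $\omega^{-\kappa}$. Inside the ball they are at most $\eta\|\omega^\alpha D^2\uu\|_p+K(\eta)\|\uu\|_p$. This proves \eqref{res} for $\uu\in C^\infty_c$.

Since $\Ap$ is closed, Step 1 shows that $\mathcal W\subset D(\Ap)$ and that \eqref{res} holds in $\mathcal W$. Taking $\lambda=0$, we see that $\mathcal W$ is closed for the graph norm. Tempered functions belong to $\mathcal W$, so $(I-\Ap)\mathcal W$ contains $C^\infty_c$, by Lemma \ref{ibp}(iii) and linearity. As $I-\Ap$ is an isomorphism from $D(\Ap)$ onto $\Lp$, we conclude that $\mathcal W=D(\Ap)$ and that $C_c^\infty$ is a core.

Finally, \eqref{res} gives $|\lambda|\|(\lambda-\Ap)^{-1}\|\le2K$ for $\re\lambda\ge2K$. Thus $\T(t)$ is analytic.
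\end{proof}

Every analytic semigroup of positive contractions on an $L^p$-space, $1<p<\infty$, has maximal $L^r$-regularity on bounded intervals for all $r\in(1,\infty)$ (see \cite{We}). We therefore obtain the parabolic counterpart of \eqref{res}.

\begin{coro}
Let $p,r\in(1,\infty)$, $T>0$ and $\f\in L^r(0,T;\Lp)$. If $\uu$ is the mild solution of $D_t\uu=\Ap\uu+\f$, $\uu(0)=0$, then $D_t\uu$, $\omega^\alpha D^2\uu$, $\omega^\beta\nabla\uu$, $V\uu$ and $C\uu$ belong to $L^r(0,T;\Lp)$.
\end{coro}

\begin{example}
(i) Let $\mathcal A=\Delta+b\cdot\nabla$, where $b$ is a polynomial field of degree $n\ge1$. Assume that the origin is asymptotically stable for the homogeneous part of $b$ of degree $n$. That part has a positive homogeneous Lyapunov function of class $C^2$ \cite{Ro}. A suitable power of it, smoothed near the origin, satisfies Hypothesis \ref{H}(iv) with $\alpha=0$ and $\beta=n$. Hence the semigroup is analytic, with domain $W^{2,p}_\mu$. The case $n=1$ contains the Ornstein--Uhlenbeck operator of \cite{MPRS1}.

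(ii) In \cite[Example 3.8]{AAL}, $Q=\omega^{2a}Q^0$ and $b=-b_0\omega^{2e}x$, where $Q^0$ is constant and positive definite, $a\ge0$, $b_0>0$ and $e>(a-1)^+$. Thus $\alpha=2a$, $\beta=2e+1$ and we may take $\psi=\omega$. Theorem \ref{main} applies to every matrix $C$ of that example with $|C|\le M\omega^{4e+2-2a}$.

(iii) Let $\mathcal A_i=\Delta+B_ix\cdot\nabla$ and $C=\omega^\gamma C^0$, where $C^0$ is constant and satisfies Hypothesis \ref{H}(ii). If the matrices $B_i$ have a common strict quadratic Lyapunov function, then Theorem \ref{main} applies for every $\gamma$. If $\gamma>2$, it is enough that the eigenvalues of $\sum_i\pi_iB_i$ have negative real part. In this case the single operators $\mathcal A_i$ need not have invariant measures. In both cases $D(\Ap)=\{\uu\in W^{2,p}_{\bm\mu}:C\uu\in\Lp\}$.
\end{example}

\section{Asymptotic behaviour}\label{s5}

Set $\mathcal E(\uu)=\sum_i\int Q^i\nabla u_i\cdot\nabla\bar u_i\,d\mu_i+\frac12\sum_{i\ne j}\int c_{ij}|u_i-u_j|^2d\mu_i$.

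\begin{thm}\label{asy}
Let $p\in(1,\infty)$.
\begin{enumerate}[\rm(i)]
\item If $2\beta\ge\alpha$, then $\|\uu-\mathcal M_\uu{\bf 1}\|_2^2\le K\mathcal E(\uu)$ for all $\uu\in L^2_{\bm\mu}\cap W^{1,2}_{\rm loc}$. Moreover, there is $\sigma_p>0$ such that
\[
\|\T(t)\f-\mathcal M_\f{\bf 1}\|_p\le Ke^{-\sigma_pt}\|\f\|_p,\qquad t>0,\quad\f\in\Lp .
\]
\item If $2\beta<\alpha$, the map $\f\mapsto\T(t)\f-\mathcal M_\f{\bf 1}$ has norm at least one in $\Lp$ for every $t>0$.
\item The resolvent of $\Ap$ is compact if and only if $2\beta>\alpha$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Since $V\ge1$, Theorem \ref{hardy} gives
\begin{equation}\label{defect}
\|\uu\|_2^2\le K\mathcal E(\uu)+K\|\uu\|^2_{L^2(B_{R_*})}.
\end{equation}
Suppose that $\|\uu_n\|_2=1$, $\mathcal M_{\uu_n}=0$ and $\mathcal E(\uu_n)\to0$. A subsequence converges, weakly in $L^2_{\bm\mu}$ and strongly in $L^2_{\rm loc}$, to a function $\uu$ with $\mathcal E(\uu)=0$ and $\mathcal M_\uu=0$. By Hypothesis \ref{H}(ii), $\uu$ is a constant multiple of ${\bf 1}$. So $\uu=0$, which contradicts \eqref{defect}. This proves the Poincar\'e inequality.

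On the core $C^\infty_c$, Lemma \ref{ibp}(i) gives $-\re({\bf A}_2\uu,\uu)=\mathcal E(\uu)$. Hence $-\re({\bf A}_2\uu,\uu)\ge K^{-1}\|\uu-\mathcal M_\uu{\bf 1}\|_2^2$ in $D({\bf A}_2)$, and exponential decay in $L^2_{\bm\mu}$ follows. The other values of $p$ are obtained by interpolation with the uniform bounds in $L^1_{\bm\mu}$ and $L^\infty$.

(ii) Let $x_n\to\infty$ and $0\ne\vartheta\in C^\infty_c(B_{1/2})$. Let $\uu_n$ be the function $\vartheta((x-x_n)/\ell(x_n)){\bf 1}$, normalized in $\Lp$. Then $\uu_n\to0$ weakly, $C\uu_n=0$ and, by Proposition \ref{harnack}(i), $\|\A\uu_n\|_p\le KV(x_n)$. If $2\beta<\alpha$, it follows that $\|\T(t)\uu_n-\uu_n\|_p\to0$ and $\mathcal M_{\uu_n}\to0$.

(iii) If $2\beta\le\alpha$, the sequence $(\uu_n)$ is bounded in $D(\Ap)$ and is not relatively compact in $\Lp$. If $2\beta>\alpha$, then $V$ blows up at infinity, and compactness follows from \eqref{res} and Rellich's theorem.
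\end{proof}

\section{Sharpness of the Lipschitz condition}\label{s6}

We show that the bound on $\nabla b$ in Hypothesis \ref{H}(i) cannot be weakened by any unbounded factor, already for $m=1$, $Q=I$ and $\beta=1$.

\begin{thm}\label{counter}
Let $\Theta:[0,\infty)\to[1,\infty)$ be nondecreasing and unbounded. There is $b\in C^\infty(\R^2;\R^2)$ with
\[
|b|\le K\omega,\qquad b\cdot x\le K-K^{-1}|x|^2,\qquad|\nabla b|\le K\Theta(|x|),
\]
such that, for every $p\in(1,\infty)$, the semigroup associated with $\mathcal A=\Delta+b\cdot\nabla$ is not analytic in $L^p_\mu$, and $W^{2,p}_\mu$ is not contained in the domain of its generator.
\end{thm}

\begin{proof}
\emph{Step 1: a family of profiles.} Let $w_0$ be smooth and positive in $\R^2\setminus\{0\}$, homogeneous of degree two, and equal to $x_2^2$ in $\Sigma=[1,2]^2$. Choose $\chi\in C_c^\infty((1,2))$ and $\theta\in C^\infty_c((1,2)^2)$, with values in $[0,1]$, such that $\chi=1$ near $3/2$ and $\theta=1$ in $\operatorname{supp}\chi\times[5/4,7/4]$. For $n\in\mathbb N$, choose $\tau_n\in C^\infty_c((5/4,7/4))$ with
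\[
\tau_n(3/2)=0,\qquad\tau_n'(3/2)=n,\qquad\tau_n'\ge-1/2,\qquad\|\chi'\|_\infty\|\tau_n\|_\infty\le1/4 .
\]
In $\Sigma$, define $y=y(x)$ by $x_2=y+\chi(x_1)\tau_n(y)$. Put $w_n=y^2$ and $g_n=\theta/D_2w_n$. Then $w_n=w_0$ where $\theta<1$, and
\[
\nabla w_n=D_2w_n\,(-\chi'\tau_n,1),\qquad0<D_2w_n=\frac{2y}{1+\chi\tau_n'}\le8 .
\]
With $\nabla^\perp=(D_2,-D_1)$, the fields
\[
X_n=-\nabla w_n-g_n\nabla^\perp w_n=-\nabla w_n-\theta\,(1,\chi'\tau_n)
\]
are bounded uniformly in $n$. They satisfy $X_n\cdot x\le-\frac12(D_2w_n+\theta)\le-\frac12$. At the point $x_*=(3/2,3/2)$ we have $|\nabla w_n|\le3/n$ and $|X_n+(1,0)|\le3/n$.

\emph{Step 2: the drift.} Take radii with $R_n\ge n$ and $R_{n+1}>2R_n$. In $R_n\Sigma$ set $W(x)=R_n^2w_n(x/R_n)$ and $g(x)=g_n(x/R_n)$. Elsewhere set $g=0$ and $W=w_0$, smoothed in the unit ball. Let
\[
b=-\nabla W-g\nabla^\perp W+\nabla^\perp g .
\]
In $R_n\Sigma$ we have $b(x)=R_nX_n(x/R_n)+R_n^{-1}(\nabla^\perp g_n)(x/R_n)$. So the three bounds in the statement hold if each $R_n$ is large enough.

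The field $e^{-W}(b+\nabla W)=\nabla^\perp(ge^{-W})$ is divergence free. Hence $e^{-W}$ solves the stationary Fokker--Planck equation. In the presence of a Lyapunov function this equation has only one probability solution \cite[Chapter 4]{BKRS}. Thus $\mu$ is a multiple of $e^{-W}dx$.

Enlarging $R_n$ if necessary, we can also ensure that, in the ball $U_n=B(R_nx_*,n/R_n)$,
\[
|W-W(R_nx_*)|\le4,\qquad|R_n^{-1}b+(1,0)|\le4/n .
\]

\emph{Step 3: test functions.} Let $0\ne\vartheta\in C^\infty_c(B_1)$. Put $\xi=R_n(x-R_nx_*)$ and
\[
u_n(x)=\vartheta(\xi/n)e^{i\xi_1/\sqrt n},\qquad\lambda_n=-iR_n^2/\sqrt n .
\]
A direct computation gives $|\lambda_nu_n-\mathcal Au_n|+|u_n|+|\nabla u_n|+|D^2u_n|\le KR_n^2/n$ in $U_n$. Since the density of $\mu$ varies by a bounded factor in $U_n$,
\[
\|\lambda_nu_n-\mathcal Au_n\|_p+\|u_n\|_{W^{2,p}_\mu}\le Kn^{-1/2}|\lambda_n|\|u_n\|_p .
\]
The numbers $\lambda_n$ are imaginary and $|\lambda_n|\to\infty$, so the semigroup is not analytic. The same inequality shows that $\|\mathcal Au_n\|_p/\|u_n\|_{W^{2,p}_\mu}\to\infty$. By the closed graph theorem, $W^{2,p}_\mu$ is not contained in the domain.
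\end{proof}

\appendix
\section{Proof of Proposition \ref{harnack}}\label{app}

Harnack inequalities for cooperative systems are known (see e.g.\ \cite{AGM}). We need constants that do not depend on the strength of the coupling, and we obtain them from Moser's method.

\emph{Step 1: regularity and uniqueness.} Let $\bm\mu$ be any system of invariant measures. We apply the local regularity theory of \cite[Chapter 1]{BKRS} to each equation and iterate. It shows that $\mu_i$ has a density $\rho_i\in W^{1,r}_{\rm loc}$, for all $r<\infty$, and that
\begin{equation}\label{adj}
-\dive\big(Q^i\nabla\rho_i+(\dive Q^i-b^i)\rho_i\big)+\sum_{j\ne i}c_{ij}\rho_i=\sum_{j\ne i}c_{ji}\rho_j .
\end{equation}
By the weak Harnack inequality \cite[Theorem 8.18]{GT}, each $\rho_i$ is either positive or identically zero. If $\rho_i\equiv0$, then $c_{ji}\rho_j\equiv0$ for all $j\neq i$. Hypothesis \ref{H}(ii) therefore implies that all the $\rho_i$ are positive.

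If there were two distinct normalized systems, the positive and negative parts of their difference would be invariant and mutually singular. This is impossible, so $\bm\mu$ is unique.

In case (b), $\pi\cdot\T(t)\f$ solves the scalar equation $D_tu=\mathcal A_1u$. Hence $\mu_i=\pi_i\mu$, and the remaining claims follow from the case $m=1$ and the bound $|C|\le MV$. From now on we assume (a). Claim (ii) follows from (i), by joining $x$ to the origin with at most $K\omega(x)^\kappa$ balls.

\emph{Step 2: the small scale.} Fix $x_0$ and let $r=\frac18\min\{\ell(x_0),\omega(x_0)^{(\alpha-\gamma)/2}\}$. We rescale $B(x_0,4r)$ to $B_4$ and multiply \eqref{adj} by $r^2\omega(x_0)^{-\alpha}$. The new system is uniformly elliptic, with bounded coefficients. Its nonzero coupling coefficients are comparable to $\tau=r^2\omega(x_0)^{\gamma-\alpha}\le1$.

Let $a_i=\inf_{B_1}\rho_i$. The weak Harnack inequality gives $\|\rho_i\|_{L^1(B_3)}\le Ka_i$. We test the $i$-th equation with a fixed cut-off function and move all the derivatives onto it. This yields
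\begin{equation}\label{tau}
\tau a_j\le K\|\rho_i\|_{L^1(B_3)}\le Ka_i\qquad\text{if }c_{ji}\not\equiv0 .
\end{equation}
So the functions $v_i=\rho_i/a_i$ solve a weakly coupled system with bounded coefficients, and they are bounded in $L^1(B_3)$. We apply the local maximum principle \cite[Theorem 8.17]{GT} to each equation, with the coupling as right-hand side. For $1\le s<s'\le3$ and some $N$, it gives
\[
\sup_{B_s}|\vv|\le K(s'-s)^{-N}\|\vv\|_{L^{d+1}(B_{s'})}\le\frac12\sup_{B_{s'}}|\vv|+K(s'-s)^{-N(d+1)}\|\vv\|_{L^1(B_3)}.
\]
The usual iteration yields $\sup_{B_1}v_i\le K$. Thus each $\rho_i$ is comparable to $a_i$ in $B(x_0,r)$.

If the coupling is slow, then $r=\ell(x_0)/8$ and $\tau$ is comparable to $\omega^\gamma/V$. So (i) follows by chaining, and (iii) follows from \eqref{tau}. If the coupling is fast, then $\tau=1/64$, and (iii) follows from \eqref{tau} and Hypothesis \ref{H}(ii).

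\emph{Step 3: proof of {\rm(i)} for fast coupling.} Put $h_i=\rho_i/\pi_i$ and rescale $B(x_0,\ell(x_0)/2)$ to $B_4$. By Lemma \ref{matrix}, the system \eqref{adj} becomes
\[
-\dive(\tilde Q^i\nabla h_i+\tilde b^ih_i)=\sum_{j\ne i}k_{ij}(h_j-h_i).
\]
Here the $\tilde Q^i$ are uniformly elliptic and bounded, the $\tilde b^i$ are bounded, and $k_{ij}$ is a fixed multiple of $\pi_jc_{ji}$. Since $\pi^TC=0$, we have $\sum_{j\neq i}k_{ij}=\sum_{j\neq i}k_{ji}$. Hence, for every convex $G$,
\[
\sum_{i\ne j}k_{ij}G'(h_i)(h_j-h_i)\le\sum_{i\ne j}k_{ij}\big(G(h_j)-G(h_i)\big)=0 .
\]
We test the $i$-th equation with $\eta^2h_i^s/s$, where $s\ne0$ and $\eta\in C_c^\infty(B_4)$, and we sum over $i$. The coupling has a good sign, and we obtain
\[
\sum_i\int\eta^2h_i^{s-1}|\nabla h_i|^2dx\le K(1+s^{-2})\sum_i\int(\eta^2+|\nabla\eta|^2)h_i^{s+1}dx .
\]
This gives the Caccioppoli inequalities of Moser's proof \cite[Section 8.6]{GT}: for $\max_ih_i$ if $s>-1$, for $\min_ih_i$ if $s<-1$, and for $\log h_1$ if $s=-1$.

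By the John--Nirenberg inequality, $\int_{B_3}h_1^\delta\,dx\int_{B_3}h_1^{-\delta}\,dx\le K$ for some $\delta>0$. Moser's iteration gives
\[
\sup_{B_1}\max_ih_i^\delta\le K\int_{B_3}\max_ih_i^\delta\,dx,\qquad\sup_{B_1}\max_ih_i^{-\delta}\le K\int_{B_3}\max_ih_i^{-\delta}\,dx .
\]
By (iii), the functions $h_i$ are pointwise comparable. Therefore $\sup_{B_1}\max_ih_i\le K\inf_{B_1}\min_ih_i$, and (i) follows by chaining. \qed

\end{document}
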